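# Correlation functions of Gaussian zeros in several variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a smooth nondegenerate Gaussian field from $\mathbb R^n$ to $\mathbb R^n$. We prove that the $k$-point correlation function of its zeros is at most $C\,G^{1-n/2}$, where $G$ is an explicit Gram determinant of the $k$ points. This order is attained exactly when the points collapse to a local complete intersection. In particular, in dimension two all correlation functions are bounded. We deduce strong clustering, and we obtain the same results for holomorphic fields and for random sections over projective manifolds. For critical points in the plane, boundedness fails at $k=4$. The proof uses the Bezoutian, the determinant of a matrix of divided differences.

**Contents.** 1. Introduction. 2. Definitions and main tools. 3. Clusters and density function. 4. Proof of the main theorems. 5. Bezoutians and proof of Proposition 4.1. 6. Complex case.

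## 1. Introduction

Let $F:\mathbb R^n\to\mathbb R^n$ be a smooth Gaussian field. Its zeros form a random discrete set.

$$\textit{Do nearby zeros repel or attract each other?}$$

The answer is encoded in the correlation functions $\rho_k$. They are defined on the set $\mathrm{Conf}_k$ of $k$-tuples of distinct points by
$$\mathbb E\sum_{\substack{(x_1,\dots,x_k)\in \mathrm{Conf}_k\\ F(x_1)=\dots=F(x_k)=0}}\phi(x_1,\dots,x_k)=\int\phi\,\rho_k .$$

In dimension one the answer is complete. For Gaussian analytic functions, Nazarov and Sodin [NS] proved that $\rho_k\asymp\prod_{i<j}|z_i-z_j|^2$ on compact sets. For real sections over a curve, Ancona [An] used divided differences to show that $\rho_k$ is bounded and vanishes on the diagonal. For real stationary processes, Ancona and Letendre [AL1] obtained $\rho_k\asymp\prod_{i<j}|x_i-x_j|$.

In higher dimension the answer is known for pairs. Bleher, Shiffman and Zelditch [BSZ2] found that $\rho_2$ has order $|z_1-z_2|^{4-2n}$ in the complex case. In the real case the order is $|x_1-x_2|^{2-n}$, see [BHR]. Thus two zeros repel if $n=1$, are neutral if $n=2$, and attract if $n\ge3$.

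For general $k$ and $n$, Gass and Stecconi [GS] and Ancona and Letendre [AL2] proved that $\rho_k$ is locally integrable. The case of three critical points had been treated in [BMM], and cumulant asymptotics followed in [AGLS]. In [GS, AL2] the singularity of $\rho_k$ is shown to be independent of the field. Its integrability is then deduced from Bézout's theorem, without computing it. To our knowledge, the following questions were open.

$$\textit{Are zeros in dimension two neutral for every }k\textit{? What replaces }\textstyle\prod|x_i-x_j|\textit{ when }n\geq 2\,?$$

We call a centered Gaussian field on an open set $U\subset\mathbb R^n$ *$k$-nondegenerate* if it is almost surely $C^{2k}$ and its jets of order $2k-1$ at any $k$ distinct points form a nondegenerate Gaussian vector.

**Theorem 1.1.** *Let $U\subset \mathbb R^2$ be open and let $F:U\to\mathbb R^2$ be $k$-nondegenerate. For every compact $Q\subset U$, the function $\rho_k$ is bounded on $\mathrm{Conf}_k(Q)$. In particular, there is $C$ such that for every Borel set $A\subset Q$,*
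$$\mathbb P\{F\text{ has at least }k\text{ zeros in }A\}\le C\,\mathrm{Vol}(A)^k .$$

**Arbitrary dimension.** Theorem 1.1 is a special case of a sharp result that holds for all $n$. We need two definitions.

- For $X=(x_1,\dots,x_k)$, put $G(X)=\det\big(e^{-|x_i-x_j|^2/2}\big)_{i,j}$.
- When points collide, the ideal of polynomials vanishing on them converges, along a subsequence, to an ideal of the same codimension. We then say that the configurations *converge to a finite scheme* $\xi$ (Definition 3.1). The scheme $\xi$ is a *local complete intersection* if its ideal is generated by $n$ elements near each of its points.

**Theorem 1.2.** *Let $U\subset\mathbb R^n$ be open and let $F:U\to\mathbb R^n$ be $k$-nondegenerate.*

1. *For every compact $Q\subset U$ there is $C$ such that $\rho_k\le C\,G^{1-n/2}$ on $\mathrm{Conf}_k(Q)$.*
2. *If $X^m\in\mathrm{Conf}_k(U)$ converges to a finite scheme $\xi$ in $U$, then $G(X^m)^{n/2-1}\rho_k(X^m)$ has a finite limit, which depends only on $F$ and $\xi$. This limit is positive if and only if $\xi$ is a local complete intersection.*

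If $n=1$ or $k=2$, every limit scheme is a local complete intersection, and we recover the orders recalled above. Points collapsing along a line also converge to a complete intersection. Hence the exponent $1-n/2$ is optimal for all $n$ and all $k\ge2$.

At the other schemes we do not determine the rate of vanishing in general. We do so in the first case where it occurs.

**Theorem 1.3.** *Let $F:U\to\mathbb R^2$ be $3$-nondegenerate, with $U\subset\mathbb R^2$, and let $Q\subset U$ be compact. Let $\kappa(X)$ be the curvature of the circle or line through the three points of $X$. Then*
$$\rho_3(X)\asymp\frac1{1+\kappa(X)^2}\qquad\text{on }\mathrm{Conf}_3(Q).$$

For example, three vertices of a small square repel. All four vertices do not, since their ideal converges to $(x_1^2,x_2^2)$.

**Strong clustering.** Suppose that $X$ is split into two nonempty subconfigurations $Y,Y'$. Omitting the index of $\rho$, we consider the inequality
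$$|\rho(X)-\rho(Y)\rho(Y')|\le\eta\,\rho(Y)\rho(Y').\tag{1.1}$$

**Theorem 1.4.** *Let $F:\mathbb R^n\to\mathbb R^n$ be stationary and $k$-nondegenerate, with covariance $r$. Assume that*
$$\varepsilon(t)=\sup\{|\partial^\alpha r(x)|:|x|\ge t,\ |\alpha|\le4k\}$$
*tends to $0$ as $t\to\infty$. Then there is $C$ such that:*

1. *$\rho_k\le C\,G^{1-n/2}$ on all of $\mathrm{Conf}_k(\mathbb R^n)$;*
2. *(1.1) holds with $\eta=C\varepsilon(t-1)^2$ whenever $t=\mathrm{dist}(Y,Y')\ge2$.*

Estimates related to the second item appear in [AGLS]. For $n=2$ the first item makes it additive: $|\rho(X)-\rho(Y)\rho(Y')|\le C\varepsilon(t-1)^2$. When $\varepsilon$ decays rapidly, this is the fast decay of correlations assumed in the limit theorems of [BYY].

**Case of random sections.** Let $(L,h)$ be a positive real Hermitian line bundle over a real projective manifold $M$ of dimension $n$. Let $\rho_{k,d}$ be the correlation function of the common zeros in $\mathbb RM$ of $n$ independent real Gaussian sections of $L^d$. Let $G_d(X)$ be the determinant of the correlation matrix of the values of one section at $X$. We write $\chi_p$ for the chart at $p$ described in Section 2.3.

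**Theorem 1.5.** *For every $k$ there are $C,c>0$ such that, for large $d$:*

1. *$d^{-nk/2}\rho_{k,d}\le C\,G_d^{1-n/2}$ on $\mathrm{Conf}_k(\mathbb RM)$;*
2. *(1.1) holds with $\eta=Ce^{-ct}$ whenever $t=\sqrt d\,\mathrm{dist}(Y,Y')\ge2$.*

*If $n=2$, then $d^{-k}\rho_{k,d}(\chi_p(X/\sqrt d))$ converges to the correlation function of two independent Bargmann–Fock fields. The convergence is uniform in $p\in\mathbb RM$ and $X\in\mathrm{Conf}_k(Q)$, for every compact $Q\subset \mathbb R^2$.*

No neighborhood of the diagonal is removed here. For instance, for large $d$, two Kostlan curves of degree $d$ have $k$ common points in a Borel set $A\subset\mathbb RP^2$ with probability at most $C_k(d\,\mathrm{Vol}(A))^k$.

**Critical points.** Pairs of critical points of a planar Gaussian function are also neutral [BCW]. However, a gradient field is degenerate, because its differential is symmetric. The conclusion of Theorem 1.1 is false for it.

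**Proposition 1.6.** *Let $f$ be a $C^4$ centered Gaussian function near $0\in\mathbb R^2$ whose $4$-jet at $0$ is nondegenerate. The four-point function of its critical points, evaluated at the points $(\pm\delta,\pm\delta)$, is equivalent to $c\,\delta^{-2}$ as $\delta\to0$, with $c>0$.*

**Complex case.** For $X=(z_1,\dots,z_k)$ in $\mathbb C^n$, put
$$G_{\mathbb C}(X)=\det\big(e^{z_i\cdot\bar z_j-|z_i|^2/2-|z_j|^2/2}\big)_{i,j}.$$
Complex Gaussian vectors are taken circularly symmetric, and nondegeneracy refers to holomorphic jets.

**Theorem 1.7.**

1. *Let $F:U\to\mathbb C^n$ be a $k$-nondegenerate holomorphic Gaussian field on an open set $U\subset\mathbb C^n$. Then Theorem 1.2 holds with $G^{1-n/2}$ replaced by $G_{\mathbb C}^{2-n}$.*
2. *For $n$ independent entire functions with covariance $e^{z\cdot\bar w}$, we have $\rho_k\le C\,G_{\mathbb C}^{2-n}$ on $\mathrm{Conf}_k(\mathbb C^n)$. Moreover (1.1) holds with $\eta=Ce^{-t^2/2}$ whenever $t=\mathrm{dist}(Y,Y')\ge2$.*
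3. *For $n$ independent complex Gaussian sections of $L^d$ over a projective manifold of dimension $n$, we have $d^{-nk}\rho_{k,d}\le C\,G_d^{2-n}$ for large $d$. The clustering statement of Theorem 1.5 holds as well. If $n=2$, then $d^{-2k}\rho_{k,d}(\chi_p(X/\sqrt d))$ converges to the function of item 2, uniformly in $p$ and in $X\in\mathrm{Conf}_k(Q)$ for every compact $Q$.*

Away from the diagonal, this scaling limit is due to [BSZ1].

**Idea of the proof.** The scheme is
$$\text{Proposition 4.1}\Rightarrow\text{Theorem 4.2}\Rightarrow\text{Theorems 1.1, 1.2, 1.4, 1.5}.$$

1. Following [An], we group the points into clusters and replace the values of $F$ by divided differences. In several variables we use Kergin interpolation, as in [GS, AL2]. The Gaussian density in the Kac–Rice formula then has order $v^{-n}$, where $v\asymp G^{1/2}$ is a generalized Vandermonde determinant.
2. The new point is that the product of the Jacobians at the zeros is divisible by $v^2$, in every dimension. Write $F(x)-F(y)=D(x,y)(x-y)$ and $B=\det D$. On the zeros of $F$, the matrix $(B(x_i,x_j))$ is diagonal, with entries $\det dF(x_i)$. Its determinant acquires one factor $v$ from the rows and one from the columns.
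3. In the limit, the remaining factor is nonzero exactly when $F$ generates the limit ideal.

The function $B$ is the classical Bezoutian, see [SS, BCRS]. The cancellation for $n=2$ reflects the fact that the Hilbert scheme of points of the plane is smooth [Fo] and carries a volume form extending the standard one [Be]. We do not use these two results.

**Organization of the paper.** Section 2 collects the tools. In Section 3 we write $\rho_k$ in coordinates adapted to a collision. In Section 4 we prove Theorems 1.1, 1.2, 1.4 and 1.5, assuming Proposition 4.1. Section 5 contains the proof of that proposition, followed by the proofs of Theorem 1.3 and Proposition 1.6. Section 6 treats the complex case.

## 2. Definitions and main tools

### 2.1. Framework

For a $k$-nondegenerate field $F:U\to\mathbb R^n$, the Kac–Rice formula [AW, Theorem 6.3] gives
$$\rho_k(X)=p_{F(X)}(0)\;\mathbb E\Big[\prod_{i=1}^k|\det dF(x_i)|\ \Big|\ F(X)=0\Big].\tag{2.1}$$
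Here $p_{F(X)}$ is the density of $F(X)=(F(x_1),\dots,F(x_k))$. We always use this version of $\rho_k$, which makes sense as soon as $F(X)$ is nondegenerate. It transforms as a density under changes of chart. It is unchanged if $F$ is multiplied by a nonvanishing deterministic function.

The Bargmann–Fock field is the scalar field with covariance $e^{-|x-y|^2/2}$. Its spectral density is positive, so it is $k$-nondegenerate for every $k$. The function $G(X)$ is the determinant of the covariance matrix of its values at $X$.

We fix $k$ and put $N=2k-1$. We denote by $\mathcal P$ the space of polynomials of degree at most $N$ in $n$ variables, with a fixed norm. The maximal ideal of the origin in $\mathbb R[x]$ is $\mathfrak m$, and the local ring at the origin is $\mathcal O$.

### 2.2. Kergin interpolation

Let $g$ be a $C^N$ function on a convex open set containing the nodes $z_0,\dots,z_N$, which may be repeated. Its Kergin interpolant is
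$$\mathcal Kg(x)=\sum_{j=0}^N\int_{\Sigma_j}d^jg(t_0z_0+\dots+t_jz_j)(x-z_0,\dots,x-z_{j-1})\,dt,\tag{2.2}$$
where $\Sigma_j$ is the standard $j$-simplex with mass $1/j!$.

**Theorem 2.1** ([Ke, MiMi]). *The polynomial $\mathcal Kg\in\mathcal P$ has the same jet of order $\mu-1$ as $g$ at every node of multiplicity $\mu$.*

When all nodes coincide, (2.2) is the Taylor polynomial. If $g$ is holomorphic on a convex subset of $\mathbb C^n$, then $\mathcal Kg$ is a holomorphic polynomial.

### 2.3. Bergman kernel

Let $(L,h)$ be a positive line bundle over a projective manifold $M$, with Kähler form $\frac i2\Theta_h$. A Gaussian section of $L^d$ is $s=\sum a_js_j$, where $(s_j)$ is an $L^2$-orthonormal basis and the $a_j$ are independent standard Gaussian variables. In the real case the $s_j$ and the $a_j$ are real. In both cases $\mathbb E[s(x)\otimes\overline{s(y)}]$ is the Bergman kernel $K_d(x,y)$.

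At each $p\in M$, choose a holomorphic chart $\chi_p$ centered at $p$ and isometric at the origin. Choose also a holomorphic frame $e_p$ with $-\log|e_p|_h^2=|z|^2+O(|z|^3)$ in this chart. These choices are made with bounds uniform in $p$, and are real when $p$ is real. Define $f_{p,d}$ by
$$s(\chi_p(z/\sqrt d))=(d/\pi)^{n/2}f_{p,d}(z)\,e_p^d .$$

**Theorem 2.2.**

1. ([BSZ1, Theorem 3.1], [MM1, Theorem 4.2.1]) *As $d\to\infty$, $\mathbb E[f_{p,d}(z)\overline{f_{p,d}(w)}]\to e^{z\cdot\bar w}$, locally uniformly on $\mathbb C^n\times\mathbb C^n$ and uniformly in $p$.*
2. ([MM2, Theorem 1]) *There are $C,c>0$ such that $|K_d(x,y)|\le Cd^ne^{-c\sqrt d\,\mathrm{dist}(x,y)}$ for large $d$.*

By the second item, the covariance of $f_{p,d}(z)$ and $f_{p',d}(w)$ is $O(e^{-c\sqrt d\,\mathrm{dist}(p,p')})$ for bounded $z,w$. By Cauchy's inequalities, this bound and the first item extend to all derivatives.

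## 3. Clusters and density function

### 3.1. Limits of configurations

Let $Z=(z_1,\dots,z_l)$ be a configuration of $l\le k$ distinct points, with vanishing ideal $I(Z)\subset\mathbb R[x]$. Polynomials of degree less than $l$ take arbitrary values on $Z$. Hence $I(Z)\cap\mathcal P$ has codimension $l$ in $\mathcal P$.

**Definition 3.1.**

- Let $Z^m\in\mathrm{Conf}_l$ tend to $(0,\dots,0)$, and let $I\supset\mathfrak m^l$ be an ideal of codimension $l$. We say that $Z^m$ *converges to $I$* if $I(Z^m)\cap\mathcal P\to I\cap\mathcal P$ in the Grassmannian.
- Let $X^m\in\mathrm{Conf}_k(U)$ be such that each $x_i^m$ has a limit in $U$. Denote the distinct limits by $y_a$. The *cluster* $Z_a^m$ consists of the points $x_i^m-y_a$ with $x_i^m\to y_a$. We say that $X^m$ *converges to* $\xi=(y_a,I_a)_a$ if each $Z^m_a$ converges to $I_a$.
- The scheme $\xi$ is a *local complete intersection* if each ideal $I_a\mathcal O$ is generated by $n$ elements.

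**Lemma 3.2.** *Let $Z^m\in\mathrm{Conf}_l$ tend to $(0,\dots,0)$.*

1. *A subsequence converges to an ideal.*
2. *Suppose that $Z^m$ converges to $I$. Let $e_1,\dots,e_l$ be monomials forming a basis of $\mathbb R[x]/I$, let $E$ be their span, and let $\pi$ be the projection onto $E$ along $I$. Then $\det(e_j(z_i^m))\neq0$ for large $m$. Moreover, the projection $\pi_m$ onto $E$ along $I(Z^m)$ satisfies $\pi_mP\to\pi P$ for every polynomial $P$.*

*Proof.* If $|\alpha|\ge l$, write $x^\alpha=x^\gamma x_{j_1}\cdots x_{j_l}$. The polynomial $x^\gamma\prod_i\big(x_{j_i}-(z_i^m)_{j_i}\big)$ vanishes on $Z^m$. So $x^\alpha$ is congruent modulo $I(Z^m)$ to a polynomial of lower degree whose coefficients tend to $0$. Induction on the degree gives the following fact.

$(*)$ Let $\pi_m$ be projections along $I(Z^m)$ onto a fixed space. If they are bounded on the monomials of degree less than $l$, then $\pi_mx^\alpha\to0$ whenever $|\alpha|\ge l$.

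For the first item, choose $l$ monomials $e_j$ of degree less than $l$ that maximize $|\det(e_j(z^m_i))|$. The maximum is positive. Along a subsequence the choice does not depend on $m$. By Cramer's rule, the coordinates of $\pi_mx^\alpha$ are at most $1$ in absolute value for $|\alpha|<l$.

By $(*)$, a further subsequence of $\pi_m$ converges on every polynomial to a projection $\pi$ of rank $l$ that kills $\mathfrak m^l$. The identity $\pi_m(PP')=\pi_m(P\,\pi_mP')$ passes to the limit, so $\ker\pi$ is an ideal. Since the projections converge on $\mathcal P$, so do their kernels.

For the second item, the $e_j$ have degree less than $l$, so $\mathcal P=E\oplus(I\cap\mathcal P)$. For large $m$, the space $E$ is therefore also a complement of $I(Z^m)\cap\mathcal P$. This means that the determinant is nonzero. It also gives $\pi_m\to\pi$ on $\mathcal P$, and $(*)$ handles the higher degrees. ∎

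The coordinates of $\pi_mP$ play the role of the divided differences of $P$. We fix a monomial basis for each ideal once and for all. If $X^m$ converges to $\xi$, we put
$$v_m=\prod_a\big|\det\big(e^a_j(z)\big)_{z\in Z_a^m,\,j}\big|.$$

### 3.2. The density function near a collision

We work in the following situation, which we call **(S)**.

- $F_m,F:U\to\mathbb R^q$ are $C^{2k}$ centered Gaussian fields, and $F$ is $k$-nondegenerate.
- Their covariances satisfy $\partial_x^\alpha\partial_y^\beta r_m\to\partial_x^\alpha\partial_y^\beta r$ locally uniformly, for $|\alpha|,|\beta|\le2k$.
- $X^m\in\mathrm{Conf}_k(U)$ converges to $\xi=(y_a,I_a)_a$.

For each cluster take $2k$ nodes in $Z^m_a$, using every point at least twice. Let $P^m_a\in\mathcal P^q$ be the Kergin interpolant of $F_m(y_a+\cdot)$ at these nodes. By Theorem 2.1, it has the same values and differentials as $F_m(y_a+\cdot)$ on $Z_a^m$.

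By (2.2), the covariance $\Gamma_m$ of $P^m=(P^m_a)_a$ converges to the covariance $\Gamma$ of the Taylor polynomials of $F$ at the points $y_a$. The matrix $\Gamma$ is invertible. For large $m$, the vector $P^m$ thus has a density $\varphi_m$. These densities converge to a Gaussian density $\varphi$, and
$$c\,e^{-C|P|^2}\le\varphi_m(P)\le Ce^{-c|P|^2}.\tag{3.1}$$

**Lemma 3.3.** *In situation (S), $v_m^{-2q}\det\mathrm{Var}(F_m(X^m))$ has a finite positive limit, which depends only on $F$ and $\xi$.*

*Proof.* Let $u_m$ be the vector of coordinates of the polynomials $\pi^a_mP^m_a$ in the bases $(e^a_j)$. The polynomials $P^m_a$ and $\pi_m^aP_a^m$ agree on $Z_a^m$. So $F_m(X^m)$ is the image of $u_m$ under a linear map of determinant $\pm v_m^q$. The maps $P^m\mapsto u_m$ converge to a surjective linear map. Hence $\mathrm{Var}(u_m)$ has an invertible limit. ∎

Now let $q=n$. Put $W=\bigoplus_a(I_a\cap\mathcal P)^n$. For $w=(w_a)_a\in W$, define
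$$T_mw_a=w_a-\pi_m^aw_a .$$
The map $T_m$ is an isomorphism from $W$ onto $\bigoplus_a(I(Z_a^m)\cap\mathcal P)^n$, and $T_mw\to w$. We write elements of $\bigoplus_a\mathcal P^n$ as $u+w$, with $u\in\bigoplus_aE_a^n$ and $w\in W$. The densities $\varphi_m$ are taken with respect to $du\,dw$, where $du$ is Lebesgue measure in the monomial bases.

**Proposition 3.4.** *In situation (S) with $q=n$, for large $m$,*
$$\rho_k^{F_m}(X^m)=v_m^{-n}\int_W\varphi_m(T_mw)\prod_a\prod_{z\in Z^m_a}\big|\det d(T_mw_a)(z)\big|\,dw .$$

*Proof.* Write $P^m=u+T_mw$. This change of variables is a shear, so $(u,w)$ has density $\varphi_m(u+T_mw)$. We have $u=u_m$, and the condition $F_m(X^m)=0$ is equivalent to $u=0$. The density of $F_m(X^m)$ at $0$ is $v_m^{-n}$ times that of $u$. Substituting in (2.1) gives the formula. ∎

The same formula holds for any subconfiguration made of whole clusters, with the corresponding marginal of $\varphi_m$.

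## 4. Proof of the main theorems

### 4.1. Behavior along a collision

The following algebraic statement is the heart of the argument. It is proved in Section 5.

**Proposition 4.1.** *Let $Z^m\in\mathrm{Conf}_l$ converge to $I$. There are homogeneous polynomials $\beta_m$ of degree $nl$ on $(I\cap\mathcal P)^n$ such that, for large $m$,*
$$\prod_{z\in Z^m}\det d(T_mw)(z)=\det\big(e_j(z^m_i)\big)^2\,\beta_m(w).$$
*They converge to a polynomial $\beta_I$ that depends only on $I$. This polynomial is nonzero if and only if $I\mathcal O$ is generated by $n$ elements.*

Together with Proposition 3.4, this gives
$$\rho_k^{F_m}(X^m)=v_m^{2-n}\int_W\varphi_m(T_mw)\prod_a|\beta^a_m(w_a)|\,dw.\tag{4.1}$$

**Theorem 4.2.** *Assume (S) with $q=n$.*

1. *The sequence $v_m^{n-2}\rho_k^{F_m}(X^m)$ has a finite limit, which depends only on $F$ and $\xi$. It is positive if and only if $\xi$ is a local complete intersection.*
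2. *Split the clusters into two families, and let $X^m=Y^m\sqcup Y'^m$ be the corresponding splitting. Let $\varepsilon_m$ be the supremum of $|\partial_x^\alpha\partial_y^\beta r_m(x,y)|$ over $|\alpha|,|\beta|\le N$, with $x$ in the convex hull of a cluster of $Y^m$ and $y$ in the convex hull of a cluster of $Y'^m$. Then (1.1) holds for $F_m$ with $\eta=O(\varepsilon_m^2)$.*

*Proof.* By (3.1) and dominated convergence, the integral in (4.1) tends to
$$\int_W\varphi(w)\prod_a|\beta_{I_a}(w_a)|\,dw.$$
This is positive if and only if no $\beta_{I_a}$ is the zero polynomial. The first item follows from Proposition 4.1.

For the second item, write $\Gamma_m$ in blocks according to the splitting. By (2.2), the off-diagonal blocks are $O(\varepsilon_m)$. Multiply them by $\tau\in[-1,1]$, and call the resulting matrix $\Gamma_m^\tau$ and its Gaussian density $\varphi_m^\tau$.

The matrix $\Gamma_m^\tau$ is a convex combination of $\Gamma_m$ and of its conjugate by $\mathrm{diag}(\mathrm{Id},-\mathrm{Id})$. So its eigenvalues stay in a fixed compact subset of $(0,\infty)$. Therefore $\varphi^\tau_m$ satisfies (3.1), and
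$$|\partial_\tau^2\varphi^\tau_m(P)|\le C\varepsilon_m^2e^{-c|P|^2}.$$

Put $h_m(w)=\prod_a|\beta_m^a(w_a)|$ and $S(\tau)=\int_W\varphi_m^\tau(T_mw)h_m(w)\,dw$. The function $h_m$ is even in each $w_a$, so $S$ is even and $S'(0)=0$. Hence
$$|S(1)-S(0)|\le C\varepsilon_m^2\int_We^{-c|T_mw|^2}h_m(w)\,dw\le C'\varepsilon_m^2\,S(0).$$
For the last inequality we rescale $w$, using the homogeneity of $h_m$ and the lower bound (3.1) for $\varphi^0_m$. Finally, $v_m^{2-n}S(1)=\rho(X^m)$ and $v_m^{2-n}S(0)=\rho(Y^m)\rho(Y'^m)$. ∎

### 4.2. Proof of Theorems 1.1, 1.2, 1.4 and 1.5

**Proof of Theorem 1.2.** Let $X^m$ converge to $\xi$. Lemma 3.3, applied to the Bargmann–Fock field, shows that $G(X^m)/v_m^2$ has a positive limit depending only on $\xi$. The second item now follows from Theorem 4.2 with $F_m=F$. By Lemma 3.2, every sequence in $\mathrm{Conf}_k(Q)$ has a subsequence converging to a finite scheme. This gives the first item. ∎

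**Proof of Theorem 1.1.** Take $n=2$ in Theorem 1.2. The probability in question is at most $\int_{A^k}\rho_k$. ∎

**Proof of Theorem 1.4.** Suppose that one of the two estimates fails. Then for each $m$ there is a configuration $X^m$ for which it fails with $C=m$. In the second case we may assume that the splitting of the indices does not depend on $m$.

Pass to a subsequence along which each difference $x_i^m-x_j^m$ converges or tends to infinity. Put two indices in the same *group* if their difference converges. Choose a point $p_g^m$ of $X^m$ in each group $g$. Choose $R$ such that each group stays within distance $R-1$ of $p^m_g$.

Let $U$ be a union of disjoint copies of the ball $B(0,R)$, one for each group. On the copy indexed by $g$, put $F_m(z)=F(p_g^m+z)$. Since $\varepsilon(t)\to0$, the covariances converge to that of a field whose restrictions to the balls are independent copies of $F$. This field is $k$-nondegenerate.

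We regard $X^m$ as a configuration in $U$. After a further extraction we are in situation (S). The same construction for the Bargmann–Fock field, together with Lemma 3.3, gives $G(X^m)\asymp v_m^2$, where $G$ is computed at the original points.

By Theorem 4.2, $G^{n/2-1}\rho_k$ is bounded along the subsequence. If $t_m=\mathrm{dist}(Y^m,Y'^m)\ge2$, then no cluster meets both parts. The diameters of the clusters tend to $0$, so $\varepsilon_m\le\varepsilon(t_m-1)$ for large $m$. Thus (1.1) holds with $\eta=O(\varepsilon(t_m-1)^2)$. In both cases we contradict the choice of $X^m$. ∎

**Proof of Theorem 1.5.** We argue in the same way, with degrees $d_m\to\infty$ and with distances multiplied by $\sqrt{d_m}$. On the ball indexed by $g$, the components of $F_m$ are the functions $f_{p_g^m,d_m}$ attached to the $n$ sections.

By Theorem 2.2, we are in situation (S) after extraction. The limit field is independent on different balls, and its components are independent with covariance $e^{x\cdot y}$. Each component is a Bargmann–Fock field multiplied by $e^{|x|^2/2}$, so the limit is $k$-nondegenerate.

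The change of chart gives
$$d_m^{-nk/2}\rho_{k,d_m}(X^m)=(1+o(1))\,\rho_k^{F_m}(X^m).$$
The Jacobian factors cancel exactly in (1.1). Lemma 3.3, applied to one section, gives $G_{d_m}(X^m)\asymp v_m^2$. Theorem 2.2 gives $\varepsilon_m=O(e^{-ct_m})$. Both estimates therefore follow from Theorem 4.2.

Finally let $n=2$. Take any $d_m\to\infty$, $p_m\in\mathbb RM$ and $X^m\in\mathrm{Conf}_k(Q)$, and extract so that $X^m$ converges to a finite scheme. Apply Theorem 4.2 to the fields $F_m$ rescaled at $p_m$, and to the constant sequence equal to their limit $F$. Both $\rho_k^{F_m}(X^m)$ and $\rho_k^F(X^m)$ tend to the same finite number. This proves uniform convergence. ∎

## 5. Bezoutians and proof of Proposition 4.1

### 5.1. The product of the Jacobians

For a polynomial map $P:\mathbb R^n\to\mathbb R^n$, define the matrix of divided differences and the Bezoutian by
$$D_P(x,y)=\int_0^1dP\big(y+t(x-y)\big)\,dt,\qquad B_P(x,y)=\det D_P(x,y).$$
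Then
$$D_P(x,y)(x-y)=P(x)-P(y).\tag{5.1}$$

**Lemma 5.1.** *If $z_1,\dots,z_l$ are distinct zeros of $P$, then*
$$\prod_i\det dP(z_i)=\det\big(B_P(z_i,z_j)\big)_{i,j}.$$

*Proof.* For $i\ne j$, (5.1) shows that $z_i-z_j$ is a nonzero vector in the kernel of $D_P(z_i,z_j)$. So the matrix on the right is diagonal. Its diagonal entries are the numbers $\det dP(z_i)$. ∎

Let $Z^m$ converge to $I$, let $w\in(I\cap\mathcal P)^n$, and take $P=T_mw$. Apply $\pi_m$ to $B_P$ in each of its two variables:
$$(\pi_m\otimes\pi_m)B_P=\sum_{j,j'}b^m_{jj'}(w)\,e_j(x)e_{j'}(y).$$
This does not change the values on $Z^m\times Z^m$. With $\mathcal E=(e_j(z_i^m))_{i,j}$, the matrix in Lemma 5.1 is therefore $\mathcal E\,b^m(w)\,\mathcal E^{T}$.

Hence the identity of Proposition 4.1 holds with $\beta_m=\det b^m$, which is homogeneous of degree $nl$. The polynomials $B_P$ have bounded degree. By Lemma 3.2, $\beta_m$ converges to the determinant $\beta_I(w)$ of the coefficient matrix of $(\pi\otimes\pi)B_w$.

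### 5.2. Nonvanishing of the limit

We use the following classical description of the socle of a complete intersection.

**Theorem 5.2** ([SS]; [BH, Corollary 2.3.10]). *Let $J=(w_1,\dots,w_n)$ be a proper ideal of finite codimension in $\mathcal O$. Write $w_i=\sum_ja_{ij}x_j$. Then $(J:\mathfrak m)=J+(\det a)$.*

Since $(J:\mathfrak m)\neq J$, we have $\det a\notin J$. Every ideal strictly containing $J$ contains an element of $(J:\mathfrak m)\setminus J$, and therefore contains $\det a$.

**Lemma 5.3.** *For $w\in(I\cap\mathcal P)^n$, we have $\beta_I(w)\ne0$ if and only if the components of $w$ generate $I\mathcal O$.*

*Proof.* Let $A=\mathbb R[x]/I=\mathcal O/I\mathcal O$, and let $\bar B\in A\otimes A$ be the class of $B_w$. Then $\beta_I(w)\neq0$ if and only if the map
$$\Theta:A^*\to A,\qquad\lambda\mapsto(\mathrm{id}\otimes\lambda)\bar B,$$
is injective.

Multiplying (5.1) by the adjugate of $D_w$ shows that $(x_j-y_j)\bar B=0$ for every $j$. This says that $\Theta$ is $A$-linear. The ideal $\mathfrak m$ acts nilpotently on $A^*$. So every nonzero submodule of $A^*$ contains a nonzero functional killed by $\mathfrak m$, and such a functional is a multiple of evaluation at $0$.

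Thus $\Theta$ is injective if and only if it does not kill evaluation at $0$. In other words,
$$\beta_I(w)\ne0\iff\det a\notin I\mathcal O,\qquad\text{where }a(x)=D_w(x,0).$$
Note that $w=a(x)\,x$, because $w(0)=0$.

Let $J\subset I\mathcal O$ be the ideal generated by the components of $w$. If $J$ has finite codimension, Theorem 5.2 shows that $\det a\notin I\mathcal O$ exactly when $J=I\mathcal O$.

Suppose that $J$ has infinite codimension. Replace $w_i$ by $w_i+x_i^{N+2}$ and $a$ by $a+\mathrm{diag}(x_i^{N+1})$. The new system has finitely many complex zeros, since its forms of top degree have no common zero other than the origin. Since $\mathfrak m^{N+1}\subset I$, we have changed neither $\det a$ modulo $I$ nor the $w_i$ modulo $\mathfrak mI$. By Nakayama's lemma, the new system still does not generate $I\mathcal O$. The previous case gives $\det a\in I\mathcal O$. ∎

**End of the proof of Proposition 4.1.** If $\beta_I\neq0$, Lemma 5.3 provides $n$ generators of $I\mathcal O$. Conversely, suppose that $I\mathcal O$ has $n$ generators. Since $\mathfrak m^{l+1}\subset\mathfrak mI$, their Taylor polynomials of degree $l\le N$ lie in $I$ and still generate $I\mathcal O$. By Lemma 5.3, $\beta_I\ne0$. ∎

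### 5.3. Three points in the plane

**Proof of Theorem 1.3.** It suffices to show that every sequence in $\mathrm{Conf}_3(Q)$ has a subsequence along which $(1+\kappa^2)\rho_3$ stays between two positive constants. We may assume that the sequence converges to a finite scheme $\xi$. We omit the index $m$.

Suppose that there are at least two clusters. Then $\kappa\le2/\mathrm{diam}(X)$ is bounded. The limit ideals have codimension at most two, so they are complete intersections. Theorem 1.2 concludes this case.

Suppose now that there is one cluster, with points $z_i=(s_i,t_i)\to0$. After extraction and a fixed rotation, the slopes $b_{ij}$ of the three sides are bounded. Put
$$\ell=t-t_1-b_{12}(s-s_1),\qquad\psi(s)=\prod_i(s-s_i),\qquad V=\prod_{i<j}|s_i-s_j|.$$
The points lie on the graph of
$$\gamma(s)=t_1+b_{12}(s-s_1)+c(s-s_1)(s-s_2)$$
for a unique number $c$. The triangle has area $|c|V/2$, and the product of its side lengths has order $V$. Hence $\kappa\asymp|c|$.

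If $c$ stays bounded, we may assume that $\gamma$ converges to a polynomial $\gamma_\infty$. The limit ideal contains $(t-\gamma_\infty(s),s^3)$, which has codimension $3$, so the two ideals are equal. Theorem 1.2 applies again.

It remains to treat $|c|\to\infty$. The polynomials
$$g_1=(s-s_1)(s-s_2)-\ell/c,\qquad g_2=(s-s_3)\ell,\qquad g_3=(t-t_3)\ell$$
vanish on $Z$ and have bounded coefficients. Their quadratic parts are $s^2$, $s(t-b_{12}s)$ and $t(t-b_{12}s)$. Their other coefficients tend to $0$. So the limit ideal is $\mathfrak m^2$, its monomial basis is $1,s,t$, and $v=|c|V$.

By division, every $P\in\mathcal P$ equals $\sum h_jg_j$ plus an affine function, with $\|h_j\|\le C\|P\|$. If $P$ vanishes on $Z$, the affine function is zero, because the points are not collinear.

Let $\lambda(s)=(\gamma(s)-\gamma(s_3))/(s-s_3)$. Direct computation gives
$$cg_1=\gamma(s)-t,\qquad g_2=c\psi-c(s-s_3)g_1,\qquad g_3=-c\ell g_1+\lambda g_2 .$$
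On $Z$, the function $\lambda$ takes the values $b_{13}$, $b_{23}$ and $b_{13}+b_{23}-b_{12}$. The function $c\ell$ takes the values $0$, $0$ and $(b_{13}-b_{12})(b_{23}-b_{12})$. Therefore, at each $z_i$, the differential $dg_3$ is a combination of $dg_1$ and $dg_2$ with bounded coefficients. Moreover $dg_1\wedge dg_2=\psi'(s_i)\,ds\wedge dt$ at $z_i$.

Since $\prod_i|\psi'(s_i)|=V^2=v^2/c^2$, every $P\in(I(Z)\cap\mathcal P)^2$ satisfies
$$\prod_i|\det dP(z_i)|\le C\|P\|^6\,v^2/c^2.$$
For $P=(g_1,g_2)$ the left side equals $v^2/c^2$. Thus the polynomial $\beta_m$ has norm of order $c^{-2}$. By (4.1), (3.1) and the equivalence of norms on polynomials of degree $6$, we obtain $\rho_3\asymp c^{-2}$. ∎

### 5.4. Four critical points

**Proof of Proposition 1.6.** Subscripts on $f$ denote partial derivatives. For a function $g$ and $i,j\in\{0,1\}$, put
$$[g]_{ij}=\frac1{4\delta^{i+j}}\sum_{\sigma\in\{\pm1\}^2}\sigma_1^i\sigma_2^j\,g(\delta\sigma).$$
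Taylor expansion at $0$ gives
$$[f_1]_{01}=f_{12}+\delta^2\big(\tfrac12f_{1112}+\tfrac16f_{1222}\big)+o(\delta^2),$$
$$[f_2]_{10}=f_{12}+\delta^2\big(\tfrac16f_{1112}+\tfrac12f_{1222}\big)+o(\delta^2).$$
Consider the vector
$$u_\delta=\Big([f_1]_{00},\,[f_2]_{00},\,[f_1]_{10},\,[f_1]_{01},\,[f_2]_{01},\,[f_1]_{11},\,[f_2]_{11},\,\delta^{-2}\big([f_1]_{01}-[f_2]_{10}\big)\Big).$$
It is the image of the four gradients under a linear map whose determinant is a nonzero constant times $\delta^{-10}$. It converges almost surely to the nondegenerate vector
$$u_0=\big(f_1,\,f_2,\,f_{11},\,f_{12},\,f_{22},\,f_{112},\,f_{122},\,\tfrac13(f_{1112}-f_{1222})\big)(0).$$

Let $H_\delta$ be the symmetric matrix with diagonal entries $[f_1]_{10},[f_2]_{01}$ and off-diagonal entry $[f_1]_{01}$. It vanishes when $u_\delta=0$, and it equals $\mathrm{Hess}f(0)+O(\delta^2)$. Hence
$$\delta^{-1}\big(\mathrm{Hess}f(\delta\sigma)-H_\delta\big)\longrightarrow\sigma_1\mathrm{Hess}f_1(0)+\sigma_2\mathrm{Hess}f_2(0).$$
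When $u_0=0$, this limit is $\mathrm{diag}(\sigma_1f_{111},\sigma_2f_{222})$.

Almost sure convergence of Gaussian vectors implies convergence of their covariances. As $u_0$ is nondegenerate, the conditional laws converge as well. Each of the four Hessian determinants contributes a factor $\delta^2$. By (2.1), $\delta^2\rho_4$ tends to a positive multiple of
$$\mathbb E\big[f_{111}(0)^4f_{222}(0)^4\mid u_0=0\big].$$
This is positive because the $4$-jet is nondegenerate. ∎

## 6. Complex case

**Proof of Theorem 1.7.** Kergin interpolation preserves holomorphy. Lemma 3.2 and Proposition 4.1 hold over $\mathbb C$, with the same proofs. Lemma 3.3 holds for the Hermitian covariance matrix, and gives $G_{\mathbb C}(X^m)/v_m^2\to$ a positive limit.

Two exponents change in Proposition 3.4, because a complex linear map of determinant $\Delta$ has real Jacobian $|\Delta|^2$. The Gaussian density contributes $v_m^{-2n}$, and each zero contributes $|\det dF|^2$. Formula (4.1) becomes
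$$\rho_k^{F_m}(X^m)=v_m^{4-2n}\int_W\varphi_m(T_mw)\prod_a|\beta_m^a(w_a)|^2\,dw .$$
The last product is still homogeneous and even in each $w_a$. Hence Theorem 4.2 holds with $v_m^{n-2}$ replaced by $v_m^{2n-4}$. The first item follows as in the proof of Theorem 1.2. The third follows from Theorem 2.2 as in the proof of Theorem 1.5.

For the second item, follow the proof of Theorem 1.4. On the ball attached to a point $p$, use the field
$$F(p+z)\,e^{-z\cdot\bar p-|p|^2/2}.$$
It has the same law as $F$ and the same zeros as $F(p+\cdot)$. For $|z|,|w|\le R+1$, the covariance of the fields attached to $p$ and $p'$ has modulus at most
$$\exp\big(-\tfrac12|p-p'|^2+2(R+1)|p-p'|+(R+1)^2\big).$$
By Cauchy's inequalities we are in situation (S), with $\varepsilon_m=O(e^{-t_m^2/4})$. The function $G_{\mathbb C}$ is the determinant of a correlation matrix, so it is unaffected by the exponential factors, and $G_{\mathbb C}(X^m)\asymp v_m^2$. The complex version of Theorem 4.2 gives both estimates. ∎
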